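\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\begin{document}
\title[Generic convergence without irreducibility]{Generic convergence without irreducibility in quasimonotone parabolic partial functional differential equations with delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The generic convergence theorem of monotone dynamics is proved without irreducibility for autonomous quasimonotone parabolic systems with finite delay, including cooperative ordinary and delay differential equations. Suppose that the reaction term has a H\"older derivative and that zero is never a multiple principal eigenvalue at an equilibrium, as when all equilibria are hyperbolic. Then every bounded solution converges, except for initial data in countably many Lipschitz hypersurfaces, or finitely many if the system is dissipative. For a Lipschitz reaction term and arbitrary equilibria, typical solutions still approach the equilibria along a set of times of upper density one. Examples show that convergence can fail on an open set if the condition at the equilibria is dropped, or if quasimonotonicity holds only on a closed invariant rectangle.
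\end{abstract}
\keywords{Monotone semiflows, generic convergence, reducible cooperative systems, partial functional differential equations, continuous separation}
\subjclass[2020]{37C65, 35K57, 35B40, 34C12, 34K25}
\maketitle

\section{Introduction}
This paper deals with the long-term behaviour of typical solutions of quasimonotone systems of parabolic partial functional differential equations (PFDEs) with finite delay, under Neumann, Robin or Dirichlet boundary conditions. Cooperative ODEs, delay equations and reaction-diffusion systems are particular cases.

The central result on these systems is that a typical bounded solution converges to an equilibrium. Hirsch~\cite{H85,H88} proved that it approaches the set of equilibria, and Pol\'a\v{c}ik~\cite{P} and Smith and Thieme~\cite{ST} obtained convergence for smooth semiflows. Martin and Smith~\cite{MS} brought PFDEs into the theory, and Enciso et al.~\cite{EHS} showed that the typical behaviour is prevalent. For periodic problems see Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak~\cite{PT} and Wang et al.~\cite{WYZ}. All these theorems, and the variant of Yi and Zou~\cite{YZ}, require the order to be preserved in some strong sense. For a system this is an irreducibility assumption: every component must act, directly or not, on every other. It fails when one group of components drives another without feedback. It may also fail when thresholds or saturation switch couplings off in part of the state space.

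Much less is known without irreducibility. A nontrivial periodic orbit cannot be an attractor (Hadeler and Glas~\cite{HG}, Hirsch~\cite{H85}), and Angeli et al.~\cite{AHS} found further restrictions on attractors. Convergence is known under additional structure, such as a unique equilibrium (Jiang~\cite{J}) or a cascade of suitable subsystems (Hirsch~\cite{H89}). Our starting point is the work of Obaya and Sanz~\cite{OS}, which follows Novo et al.~\cite{NOS} and treats reducible PFDEs near a minimal set. They put the linearization in block triangular form and deduce persistence from the principal spectra of the diagonal blocks. This says when solutions move away from the minimal set. We ask where they go.

We answer this question for autonomous systems, where irreducibility turns out to be almost entirely dispensable. \emph{If zero is never a multiple principal eigenvalue at an equilibrium, then every bounded solution converges, except for initial data in countably many Lipschitz hypersurfaces} (Theorem~\ref{main}). The hypothesis holds if all equilibria are hyperbolic, and it also holds in the classical irreducible setting. With no hypothesis on the equilibria, and a reaction term which is only Lipschitz, a time-averaged version remains true (Theorem~\ref{mean}). To our knowledge both results are new already for ODEs. Invariance under time translations is essential in the proofs, and non-autonomous problems are not treated; see Shen and Yi~\cite{SY} for the different picture in the almost periodic case.

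An induction on blocks is not available, because the block structure changes from point to point. The real danger is that an open set of solutions is squeezed near one saddle, passed on to another saddle whose unstable directions are the squeezed ones, and so on for ever. Example~\ref{ring} shows that this can happen on the boundary of a cooperative region. A main step of the proof is to show that it cannot happen in the interior.

The paper is organized as follows. Section~\ref{prelim} fixes the setting. In Section~\ref{recurrent} we prove that the recurrent limits of two strongly ordered solutions have completely ordered ranges. This replaces Hirsch's limit set dichotomy, from whose proof we take the idea of sliding one solution in time along the other. Section~\ref{unstable} shows that two strongly ordered solutions cannot linger together near an unstable equilibrium. The reason is that, while they are close in an unstable block, the linearization of that block is almost frozen, so that its instability extends back to the initial time.

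Section~\ref{neutral} treats stable and neutral equilibria, by means of the continuous separation of~\cite{OS} and barriers in the style of Fife and McLeod~\cite{FM}. Finally, Section~\ref{generic} contains the two theorems and the examples.

\section{Some preliminaries}\label{prelim}
In this section we describe the semiflow, the notion of smallness for exceptional sets, and the linearization at an equilibrium.

Let $U\subset\R^m$ be a bounded, connected, smooth open set and let $D$ be a diagonal matrix with positive entries $d_1,\dots,d_n$. We consider
\begin{equation}\label{eq}
\partial_t y(t,x)=D\Delta y(t,x)+f(x,y(t,x),y(t-1,x)),\qquad t>0,\ x\in U.
\end{equation}
On $\partial U$ we impose either $y=0$, or $\alpha_i(x)y_i+\partial_\nu y_i=0$ for all $i$, with smooth $\alpha_i\ge0$. We also allow $\bar U$ to be a single point, with $\Delta=0$ and no boundary condition. This covers ordinary and delay equations, and the proofs only become simpler. Conditions (C1) and (C2) below are always assumed, and (C3) only when stated.
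\begin{itemize}
\item[(C1)] On bounded sets, $f(x,y,\tilde y)$ is uniformly Lipschitz in $(y,\tilde y)\in\R^{2n}$ and uniformly H\"older in $x\in\bar U$.
\item[(C2)] Each $f_i$ is nondecreasing in $y_j$ for $j\ne i$, and in $\tilde y_j$ for all $j$.
\item[(C3)] The derivative of $f$ in $(y,\tilde y)$ exists and is $\beta$-H\"older in all variables on bounded sets, for some $\beta\in(0,1]$.
\end{itemize}

We use the phase space of~\cite[Section~3]{OS}. Thus $X=X_1\times\dots\times X_n$, where $X_i=C(\bar U)$ in the Neumann and Robin cases. In the Dirichlet case $X_i$ is a fractional power space of the Laplacian in $L^p(U)$ which embeds in $C^1(\bar U)$. The cones of nonnegative functions in $X_i$, $X$ and $\C=C([-1,0],X)$ have interior points, and $\varphi\ll\psi$ means that $\psi-\varphi$ is one of them. A \emph{chain} is a finite sequence $\varphi^1\ll\dots\ll\varphi^M$. The norm of $\C$ is $\|\cdot\|$, and $\|\cdot\|_\infty$ is the supremum norm on $\bar U$.

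The mild solution with initial value $\varphi\in\C$ is $z(t,\varphi)$. For a solution $u$ we write $u_t\in\C$ for the map $s\mapsto u(t+s)$. Then $z_t(\varphi)$ is a continuous local semiflow on $\C$, of class $C^1$ in $\varphi$ under (C3)~\cite[Theorem~4.1]{OS}. The following facts are standard consequences of parabolic regularity and of the maximum principle; see~\cite{MS} and~\cite[Section~3 and Proposition~5.1]{OS}.
\begin{itemize}
\item[(P1)] If $\|u(t)\|_\infty\le R$ for $t_0\le t\le t_1$, then for $t_0+4\le t\le t_1$ the solution $u$ is classical, it satisfies a H\"older estimate in $(t,x)$ depending only on $R$, and $u_t$ lies in a compact subset of $\C$ depending only on $R$.
\item[(P2)] If $u_{t_0}\le v_{t_0}$, then $u(t)\le v(t)$ for $t\ge t_0$. The same holds for classical subsolutions and supersolutions. If $u\le v$ are solutions and $u_i(t_1)\ne v_i(t_1)$ for some $t_1\ge t_0$, then $u_i(t)\ll v_i(t)$ in $X_i$ for all $t>t_1$.
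\end{itemize}
The last statement concerns one component at a time and needs no irreducibility.

Let $\B_R$ be the set of $\varphi$ whose solution is global and has $\limsup_{t\to\infty}\|z(t,\varphi)\|_\infty<R$, and let $\B=\bigcup_R\B_R$. For $\varphi\in\B$ the omega-limit set $\omega(\varphi)$ is nonempty, compact, connected and invariant. Equilibria are regarded as constant elements of $\C$. They form a set $\E$, and $\E_R=\{q\in\E:\|q\|_\infty\le R\}$ is compact.

\begin{defi}
A subset of $\C$ is \emph{unordered} if no two of its points are related by $\ll$. It is \emph{thin} if it is a countable union of unordered sets.
\end{defi}

Both parts of the next lemma are well known; compare Tak\'a\v{c}~\cite{T} for (i).

\begin{lemma}\label{thin}
\begin{itemize}
\item[(i)] An unordered set lies in a Lipschitz hypersurface, that is, in the graph of a Lipschitz function over a closed hyperplane.
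\item[(ii)] A set with no chain of more than $N$ points is a union of $N$ unordered sets.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $Y\ne\emptyset$ be unordered, fix $\chi\gg0$, and put
\[
g(\varphi)=\inf\{s\in\R:\varphi+s\chi\gg\psi\text{ for some }\psi\in Y\}.
\]
Then $g$ is nonincreasing, it vanishes on $Y$, and $g(\varphi+s\chi)=g(\varphi)-s$. Since $\pm\varphi\le C\|\varphi\|\chi$, it is finite and Lipschitz. Its zero set is the required graph.

(ii) Group the points by the length of the longest chain ending at them.
\end{proof}

In particular a thin set is meagre. It meets every line with a strongly positive direction in a countable set, and so do the hypersurfaces which cover it. Hence its complement is prevalent. For ODEs, a thin set of initial values in $\R^n$ has Lebesgue measure zero.

Now assume (C3) and let $q\in\E$. Put
\[
A=[a_{ij}]=D_yf(\cdot,q,q),\qquad B=[b_{ij}]=D_{\tilde y}f(\cdot,q,q),\qquad \LL=D\Delta+A+B,
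\]
with the given boundary conditions. Draw an arrow $j\to i$ when $i\ne j$ and $a_{ij}+b_{ij}\not\equiv0$. The strongly connected components of this graph are the \emph{blocks} at $q$. They are the diagonal blocks of~\cite[Theorem~5.4]{OS} for the minimal set $\{q\}$. A subscript $I\subset\{1,\dots,n\}$ denotes the corresponding subvector or principal submatrix.

We recall the Krein--Rutman theory of cooperative elliptic systems (see Amann~\cite{A}). For each block $I$, the operator $\LL_I$ has a real, algebraically simple eigenvalue $\lambda_I$ of largest real part. Both $\LL_I$ and its adjoint have an eigenfunction $\gg0$ for $\lambda_I$. The \emph{principal eigenvalue} $s(q)=\max_I\lambda_I$ is the spectral bound of $\LL$. It is a continuous and nondecreasing function of the coefficients. We call $q$ \emph{stable}, \emph{neutral} or \emph{unstable} if $s(q)$ is negative, zero or positive. A neutral equilibrium is \emph{simple} if exactly one block has $\lambda_I=0$, that is, if $0$ is an algebraically simple eigenvalue of $\LL$.

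If $J$ is a union of blocks with negative eigenvalues, then $\chi=(-\LL_J)^{-1}\one\gg0$, where $\one=(1,\dots,1)$. Direct substitution gives the following.
\begin{itemize}
\item[(P3)] For small $\gamma>0$, the function $e^{-\gamma t}\chi$ is a supersolution of every linear system $\partial_tw=D_J\Delta w+\tilde A(t,x)w(t)+\tilde B(t,x)w(t-1)$ whose coefficients are uniformly close enough to $A_J$ and $B_J$.
\end{itemize}
In particular a stable equilibrium attracts a neighbourhood of itself.

\section{Recurrent limits of ordered solutions}\label{recurrent}
In this section only (C1) and (C2) are used. Let $\Z_R$ be the set of solutions defined on $\R$ with $\|u(t)\|_\infty\le R$ for all $t$. By (P1) it is compact for locally uniform convergence in $C(\R,X)$.

\begin{defi}
A \emph{limit tuple} of a chain $\varphi^1\ll\dots\ll\varphi^M$ in $\B_R$ is a limit $(u^1,\dots,u^M)\in\Z_R^M$ of $(z(t_k+\cdot,\varphi^j))_{j=1}^M$ for some $t_k\to\infty$. It is \emph{recurrent} if it is also the limit of its own translates along some sequence tending to $+\infty$.
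\end{defi}

If $\varphi\ll\psi$ in $\B$, then $z_h(\varphi)\le\psi$ and $\varphi\le z_h(\psi)$ for small $h\ge0$. By (P2), there is $c\in(0,1]$ such that
\begin{equation}\label{shift}
z(t+h,\varphi)\le z(t,\psi)\qquad\text{for }|h|\le c,\ t\ge1.
\end{equation}
This inequality passes to limit pairs, even where the strong order is lost.

\begin{prop}\label{dich}
If $(u,v)$ is a recurrent limit pair of $\varphi\ll\psi$, then $u(s)\le v(t)$ for all $s,t\in\R$.
\end{prop}
\begin{proof}
The set $H=\{h\in\R:u(\cdot+h)\le v\}$ is closed and contains $[-c,c]$. We show that it is open. Fix $h\in H$. By (P2), each index $i$ is of one of two types: either $u_i(t+h)\ll v_i(t)$ for all large $t$, or $u_i(\cdot+h)\equiv v_i$.

Let $i$ be of the second type. Then $u_i(t+h)=v_i(t)\ge u_i(t+h')$ for $|h'|\le c$. Hence $u_i(\cdot+\tau)\ge u_i$ for every $\tau\in[h-c,h+c]$. For such $\tau$ the function
\[
g(t)=\int_U\big(u_i(t+\tau,x)-u_i(t,x)\big)\,dx
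\]
is nonnegative and uniformly continuous, and it has a bounded primitive. So $g(t)\to0$ as $t\to\infty$, and recurrence gives $g\equiv0$. Thus $u_i$ has an interval of periods. It is therefore independent of $t$, and $v_i=u_i$.

Choose $T$ such that $u_i(t+h)\ll v_i(t)$ on $[T-1,T]$ for all $i$ of the first type. If $h'$ is close to $h$, then $u_{T+h'}\le v_T$: for the first type by continuity, and for the second because both sides are the same constant. By (P2), $u(t+h')\le v(t)$ for $t\ge T$. Recurrence extends this to all $t\in\R$, so $h'\in H$.
\end{proof}

\begin{prop}\label{count}
Given $R,\eta>0$ there is $N_0$ with the following property. In any recurrent limit tuple of any chain in $\B_R$, all entries $u^j$ but at most $N_0$ satisfy $\sup_t\|u^j_t-q^j\|<\eta$ for some $q^j\in\E_R$.
\end{prop}
\begin{proof}
For $u\in\Z_R$ put
\[
\osc u=\sum_{i=1}^n\int_U\Big(\sup_tu_i(t,x)-\inf_tu_i(t,x)\Big)dx.
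\]
Proposition~\ref{dich} gives $\sup_tu^j_i\le\inf_tu^{j+1}_i$, and so $\sum_j\osc u^j\le2nR|U|$.

It remains to see that a solution with small enough oscillation stays within $\eta$ of an equilibrium. Let $v^k\in\Z_R$ with $\osc v^k\to0$, and pass to a subsequence with $v^k\to q$. We have $\|v^k(t)-v^k(0)\|_{L^1}\le\osc v^k$ for all $t$. Hence $q\in\E_R$, and for any times $t_k$ the only limit point of $v^k(t_k+\cdot)$ in $\Z_R$ is $q$. Thus $\sup_t\|v^k_t-q\|\to0$.
\end{proof}

\section{Ordered solutions near an unstable equilibrium}\label{unstable}
In this section we exclude the squeezing described in the introduction. The solutions below may have made arbitrary excursions before they reach the equilibrium.

\begin{prop}\label{freeze}
Assume {\rm(C3)}, and let $q\in\E_R$ be unstable. There is $\eta>0$ such that no limit pair $(\bar u,\bar v)$ of points $\varphi\ll\psi$ in $\B_R$ satisfies $\|\bar u_t-q\|<\eta$ and $\|\bar v_t-q\|<\eta$ for all $t\in\R$.
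\end{prop}
\begin{proof}
Let $I$ be a block at $q$ with $\lambda=\lambda_I>0$, and let $J$ be its complement. Take $\phi\gg0$ satisfying the boundary conditions and
\[
D_I\Delta\phi+(A_I+B_I)^T\phi=\lambda\phi.
\]
The components of $\phi$ are mutually comparable, so $|\Delta\phi_i|\le C\phi_i$. They are also bounded below by a positive multiple of $\dist(x,\partial U)$.

For a solution $u$ write $\hat u(t,x)=(u(t,x),u(t-1,x))$, and split this vector as $(\hat u_I,\hat u_J)$. Let $P[u](t,x)$ be the derivative of $f_I$ with respect to $(y_I,\tilde y_I)$ at $(x,\hat u(t,x))$. Thus $P[q]=(A_I,B_I)$. For classical solutions $u\le v$ bounded by $R$, put $w=v-u$ and
\begin{gather*}
m(t)=\langle\phi,w_I(t)\rangle,\qquad V(t)=m(t)+\int_{t-1}^t\langle\phi,B_Iw_I(s)\rangle\,ds,\\
\Theta(t)=\|P[u](t)-P[q]\|_\infty+\|\hat w_I(t)\|_\infty^\beta,
\end{gather*}
where $\langle\cdot,\cdot\rangle$ is the product in $L^2(U)$.

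\smallskip\noindent\textbf{Step 1}: \emph{$V$ grows while $\Theta$ is small.}
By (C1) and (C2), $\partial_tw_i\ge d_i\Delta w_i-Cw_i$. Integration against $\phi_i$ gives $m'\ge-Cm$. Consequently
\begin{equation}\label{back}
m(t-s)\le Cm(t)\quad\text{for }0\le s\le5,\qquad m\le V\le Cm.
\end{equation}
By (C2) and (C3),
\[
(\partial_t-D_I\Delta)w_I\ge f_I(x,\hat v_I,\hat u_J)-f_I(x,\hat u)=P[u]\,\hat w_I+O(|\hat w_I|^{1+\beta}).
\]
We integrate against $\phi$, using $w\ge0$ and the comparability of the $\phi_i$. This yields
\[
V'(t)\ge\lambda m(t)-C\,\Theta(t)\big(m(t)+m(t-1)\big).
\]
By~\eqref{back} there are $\eta_0,\gamma>0$, depending only on $q$ and $R$, such that
\begin{equation}\label{grow}
V'(t)\ge\gamma V(t)\qquad\text{whenever }\Theta(t)\le\eta_0.
\end{equation}
Note that this does not require $u_J$ or $v_J$ to be close to $q_J$.

\smallskip\noindent\textbf{Step 2}: \emph{$P[u]$ is almost constant while $V$ is small.}
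From now on $u=z(\cdot,\varphi)$ and $v=z(\cdot,\psi)$, with $\varphi\ll\psi$ in $\B_R$. Choose $t_0$ so large that the bound $R$, the conclusions of (P1) and~\eqref{shift} hold from time $t_0-10$ on. We claim that there are $C,\theta>0$ such that
\begin{equation}\label{slow}
\|\hat w_I(s)\|_\infty^\beta+\|P[u](s+h)-P[u](s)\|_\infty\le C\,V(s+2)^\theta
\end{equation}
for $s\ge t_0$ and $|h|\le c$. Put $\delta=V(s+2)$. We may assume that $\delta\le1$. Below, $C$ may increase and $\theta>0$ may decrease finitely many times, independently of $s$ and $h$.

By~\eqref{back}, $m\le C\delta$ on $[s-3,s+2]$. The H\"older estimate and the lower bound on $\phi$ then give $\|w_I\|_\infty\le C\delta^\theta$ on that interval. Let $w^h(t)=v(t)-u(t+h)$. Applying~\eqref{shift} with $h$ and with $-h$, we get
\[
0\le w^h(t)=w(t)+u(t)-u(t+h)\le w(t)+w(t+h).
\]
Hence $\|w^h_I\|_\infty\le C\delta^\theta$ on $[s-2,s+1]$.

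The function
\[
g(t,x)=f_I(x,\hat v(t,x))-f_I(x,\hat u(t+h,x))=(\partial_t-D_I\Delta)w_I^h(t,x)
\]
is uniformly H\"older, say with exponent $\beta'$. Test it against a smooth bump of mass one and width comparable to $r$, supported in $(s-1,s+1)\times U$ within distance $r$ of $(s,x)$. Integration by parts gives $|g(s,x)|\le C(r^{\beta'}+r^{-2}\delta^\theta)$ for all small $r$. Optimizing in $r$, we obtain $\|g(s)\|_\infty\le C\delta^\theta$.

Now fix $x$ and $i\in I$, and consider
\[
G(\zeta)=f_i(x,\zeta,\hat v_J(s,x))-f_i(x,\zeta,\hat u_J(s+h,x)),\qquad\zeta\in\R^{2|I|}.
\]
By (C2) and~\eqref{shift}, $G\ge0$ everywhere. At $\zeta_0=\hat v_I(s,x)$, the bounds on $g$ and $w_I^h$ give $G(\zeta_0)\le C\delta^\theta$. A nonnegative function has a small gradient where it is small, as in Glaeser's inequality~\cite{G}. Indeed, a step of length $r\le1$ against the gradient shows that
\[
0\le G(\zeta_0)-r|\nabla G(\zeta_0)|+Cr^{1+\beta},
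\]
and so $|\nabla G(\zeta_0)|\le C\delta^\theta$. Up to an error $O(\|\hat w_I^h(s)\|_\infty^\beta)$, this gradient is the $i$-th row of $P[v](s,x)-P[u](s+h,x)$. Therefore
\[
\|P[v](s)-P[u](s+h)\|_\infty\le C\delta^\theta\qquad\text{for }|h|\le c.
\]
Comparison with the case $h=0$ proves~\eqref{slow}.

\smallskip\noindent\textbf{Step 3}: \emph{continuation backwards in time.}
Choose $\eta$ such that $\Theta\le\eta_0/3$ for any ordered pair of states within $\eta$ of $q$. It depends only on $q$ and $R$. Suppose that a limit pair $(\bar u,\bar v)$, obtained along $t_k\to\infty$, stays within $\eta$ of $q$. Its function $V$ is nonnegative and bounded, and it satisfies~\eqref{grow} on $\R$. Hence it vanishes. For the pair $(u,v)$ this means that $V(t_k)\to0$. Moreover $\Theta\le\eta_0/2$ on $[t_k-2,t_k]$ for large $k$.

Let $s_k\ge t_0$ be the least time such that $\Theta\le\eta_0$ on $[s_k,t_k]$. By~\eqref{grow},
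\[
V(s)\le e^{-\gamma(t_k-s)}V(t_k)\qquad\text{for }s_k\le s\le t_k.
\]
Go back from $t_k-2$ to $s_k$ in steps of length $c$, the last one possibly shorter, and add the estimates~\eqref{slow}. The result is
\[
\Theta(s_k)\le\frac{\eta_0}2+C\,V(t_k)^\theta\sum_{j\ge0}e^{-\gamma\theta cj}.
\]
For large $k$ this is less than $\eta_0$, which forces $s_k=t_0$. Thus $V(t_0)\le V(t_k)\to0$. But $w_I(t_0)\gg0$ by (P2), so $V(t_0)>0$, a contradiction.
\end{proof}

\section{Omega-limit sets near a simple neutral equilibrium}\label{neutral}
In this section we assume (C3). In the two lemmas $q$ is a simple neutral equilibrium and $I$ is its block with $\lambda_I=0$. Let $S$ consist of $I$ and all indices which can be reached from $I$ along arrows, and let $J$ be the complement of $S$. No arrow leads from $S$ to $J$, or from $S\setminus I$ to $I$.

The kernel of $\LL$ is spanned by a function $\sigma$ with $\sigma_J=0$ and $\sigma_S\gg0$. To obtain it, take the principal eigenfunction on $I$, solve for the components in $S\setminus I$ with the positive operator $(-\LL_{S\setminus I})^{-1}$, and apply the strong maximum principle along the arrows.

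Let $\mathcal N_r$ be the set of solutions $u$ on $(-\infty,0]$ with $\|u_t-q\|\le r$ for all $t\le0$. We write $u\prec v$ if $u(t)\le v(t)$ and $u_S(t)\ll v_S(t)$ for all $t\le0$.

\begin{lemma}\label{order}
If $r$ is small, any two distinct elements of $\mathcal N_r$ are related by $\prec$. Moreover, each element of $\mathcal N_r$ is nondecreasing or nonincreasing in $t$.
\end{lemma}
\begin{proof}
Let $T$ be the derivative at $q$ of the time-one map. It is block triangular for the splitting $J$, $I$, $S\setminus I$. The first and last diagonal blocks have spectral radius less than one, by (P3).

The linear delay system on $I$ has a continuous separation of type~II~\cite[Theorems~5.2 and~5.4]{OS}. That is, its phase space is the sum of an invariant line spanned by a strongly positive vector and a closed invariant complement, and solutions in the complement decay exponentially relative to those in the line. The stationary solution $\sigma_I\gg0$ shows, by comparison, that the growth rate on the line is zero.

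Hence $1$ is a simple eigenvalue of $T$, with eigenvector $\sigma$, and the rest of the spectrum lies in a smaller disc. Write $\varphi=(\pi\varphi)\sigma+Q\varphi$ for the spectral decomposition. Take an equivalent norm with $|\varphi|=\max\{|\pi\varphi|,|Q\varphi|\}$ and $|TQ\varphi|\le\rho|Q\varphi|$, where $\rho<1$.

Fix $\kappa\in(0,1)$ such that $\pi\varphi>0$ and $|Q\varphi|\le\kappa\,\pi\varphi$ imply $\varphi_S\gg0$. Then fix $\delta>0$ with $\rho+\delta/\kappa\le1-\delta$. If $r$ is small, the difference $w=v-u$ of two elements of $\mathcal N_r$ satisfies
\[
|w_{t+1}-Tw_t|\le\delta|w_t|\qquad\text{for }t\le-1.
\]
Thus, if $w_t$ lies in the cone $|Q\varphi|\le\kappa|\pi\varphi|$, so does $w_{t+1}$, and $|\pi w_{t+1}|\ge(1-\delta)|\pi w_t|$. If $w_t$ lies outside the cone, then $|Qw_{t+1}|\le(1-\delta)|Qw_t|$. Since $w$ is bounded in the past, $w_t$ lies in the cone for all $t\le0$. If $\pi w_t=0$ for some $t$, then $w_{t-k}=0$ for all integers $k\ge0$, and $w\equiv0$. Otherwise $\pi w_t$ has a constant sign, say positive, and then $w_S\gg0$.

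By (C2) it follows that
\[
(\partial_t-D_J\Delta)w_J\ge f_J(x,\hat u_S,\hat v_J)-f_J(x,\hat u).
\]
So $w_J$ is a bounded supersolution of a quasimonotone linear system as in (P3). Comparison from any time $t_0$ gives $w_J(t)\ge-Ce^{-\gamma(t-t_0)}\chi$. Letting $t_0\to-\infty$, we get $w_J\ge0$. Hence $u\prec v$.

Finally, $u$ is comparable with $u(\cdot-h)\in\mathcal N_r$ for each $h>0$. One of the two inequalities holds along a sequence $h\to0$, so $u$ is monotone in $t$.
\end{proof}

The relation $\prec$ is not open, because equality may hold on $J$. A barrier overcomes this.

\begin{lemma}\label{barrier}
Let $r$ be small and let $u^-\prec v\prec u^+$ in $\mathcal N_r$. There are open neighbourhoods $O^\pm$ of $u^\pm_0$ in $\C$ such that no set $\omega(\varphi)$, $\varphi\in\B$, meets both.
\end{lemma}
\begin{proof}
For $\gamma>0$ the operator $\LL^\gamma=D\Delta+A+e^\gamma B+\gamma$ has the same blocks as $\LL$. If $\gamma$ is small, the blocks other than $I$ still have negative principal eigenvalues. The block $I$ has just one eigenvalue near zero, the principal one, and it is at least $\gamma$. Hence $\LL^\gamma$ is invertible. Fix such a $\gamma$ and put $\zeta=(\LL^\gamma)^{-1}\one$. No arrow leads from $S$ to $J$, so $\zeta_J=(\LL^\gamma_J)^{-1}\one\ll0$.

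By Lemma~\ref{order}, $v$ is monotone in $t$. Suppose that it is nondecreasing, and put $p=v(-1)$. By (C2),
\[
D\Delta p+f(x,p,p)\ge D\Delta p+f(x,p,v(-2))=\partial_tv(-1)\ge0.
\]
For $\underline y(t)=p+\varepsilon e^{-\gamma t}\zeta$ and $t\ge0$ we therefore have
\[
\partial_t\underline y-D\Delta\underline y-f(x,\underline y(t),\underline y(t-1))\le-\varepsilon e^{-\gamma t}\big(1-C(r+\varepsilon)^\beta\big)\one,
\]
where $C$ does not depend on $v$. So $\underline y$ is a subsolution when $r$ and $\varepsilon$ are small.

On $[-1,0]$ we have $u^+\ge v\ge p$ and $u_S^+\gg p_S$. Together with $\zeta_J\ll0$, this gives $\underline y_0\ll u_0^+$ for small $\varepsilon>0$. Put
\[
O^+=\{\psi\in\C:\psi\gg\underline y_0\},\qquad O^-=\C\setminus\{\psi\in\C:\psi\ge p\}.
\]
Then $u_0^-\in O^-$, because $u^-_S(-1)\ll p_S$. If $\omega(\varphi)$ meets $O^+$, the semiorbit of $\varphi$ enters $O^+$ and from then on stays above a translate of $\underline y$. Hence $\omega(\varphi)$ misses $O^-$.

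If $v$ is nonincreasing, use the supersolution $p-\varepsilon e^{-\gamma t}\zeta$ and exchange the roles of $u^+$ and $u^-$.
\end{proof}

\begin{prop}\label{trap}
Let $q$ be a stable or a simple neutral equilibrium. It has a neighbourhood $O$ such that every bounded solution whose omega-limit set meets $O$ converges to an equilibrium.
\end{prop}
\begin{proof}
The stable case follows from (P3). In the neutral case fix $r$ as in the lemmas. Suppose that there are omega-limit sets $K_k$, none of them a single point, with $\dist(q,K_k)\to0$.

Assume first that some $K_k$ lies in the closed ball of radius $r$ about $q$. Being connected and invariant, it contains the final states of three distinct elements of $\mathcal N_r$. This contradicts Lemmas~\ref{order} and~\ref{barrier}.

So the semiorbit which generates $K_k$ leaves that ball at arbitrarily late times. Choose a time $t_k$ at which it is within $\dist(q,K_k)+1/k$ of $q$, and after which it stays within $1/k$ of $K_k$. For large $k$, let $t_k'$ and $t_k''$ be the first later times at which its distance from $q$ equals $r/2$ and $r$. Continuous dependence gives $t_k'-t_k\to\infty$.

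By (P1), along a subsequence the translates by $t_k'$ and by $t_k''$ converge on $(-\infty,0]$ to elements of $\mathcal N_r$. Their final states are at distances $r/2$ and $r$ from $q$. Together with $q$ we obtain three distinct elements of $\mathcal N_r$, whose final states are limits of points of $K_k$ along the same subsequence. The two lemmas again give a contradiction.
\end{proof}

\section{Generic convergence for quasimonotone systems of parabolic PFDEs}\label{generic}
In this section we combine the previous results. The first theorem makes no assumption on the couplings or on the equilibria.

\begin{theorem}\label{mean}
Assume {\rm(C1)} and {\rm(C2)}, and let $\St=\E$. If {\rm(C3)} also holds, one may instead take $\St=\{q\in\E:s(q)\le0\}$. Put $\St_R=\St\cap\E_R$.
\begin{itemize}
\item[(i)] Given $R,\varepsilon>0$ there is $N$ such that every chain $\varphi^1\ll\dots\ll\varphi^M$ in $\B_R$, whatever its length, satisfies
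\[
\limsup_{T\to\infty}\frac1T\int_0^T\#\big\{j:\dist(z_t(\varphi^j),\St_R)\ge\varepsilon\big\}\,dt\le N.
\]
\item[(ii)] For every $\varphi\in\B$ outside a thin set,
\[
\liminf_{T\to\infty}\frac1T\int_0^T\dist(z_t(\varphi),\St)\,dt=0.
\]
In particular, $\omega(\varphi)$ meets $\St$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Extend the solutions as constants to $t\le-1$. By (P1), the forward translates of the resulting $M$-tuple form a relatively compact set in $C(\R,X)^M$. Take times $T\to\infty$ which realize the upper limit and along which the empirical measures of these translates converge. The limit $\mu$ is invariant under translations and is carried by the limit tuples. By Poincar\'e's recurrence theorem, $\mu$-almost every tuple is recurrent.

The function $F(u^1,\dots,u^M)=\#\{j:\dist(u^j_0,\St_R)\ge\varepsilon\}$ is bounded and upper semicontinuous. So the upper limit is at most $\int F\,d\mu$, and it suffices to bound $F$ on recurrent limit tuples. For $\St=\E$ this is Proposition~\ref{count} with $\eta=\varepsilon$.

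In the second case, the compact set $K=\{q\in\E_R:\dist(q,\St_R)\ge\varepsilon/2\}$ consists of unstable equilibria. Cover it by balls of centres $q_1,\dots,q_{N_1}\in K$ and radii $\eta_l/2$, where $\eta_l$ is given by Proposition~\ref{freeze} for $q_l$. Apply Proposition~\ref{count} with $\eta=\frac12\min\{\varepsilon,\eta_1,\dots,\eta_{N_1}\}$. Apart from $N_0$ exceptions, an entry counted by $F$ stays within $\eta$ of a point of $K$, and hence within $\eta_l$ of some $q_l$. By Proposition~\ref{freeze}, at most one entry does so for each $l$. Thus $F\le N_0+N_1$.

(ii) For positive integers $R$ and $k$, let $Y_{R,k}$ be the set of $\varphi\in\B_R$ for which $\{t:\dist(z_t(\varphi),\St_R)\ge1/k\}$ has lower density at least $1/k$. By (i), a chain in $Y_{R,k}$ has at most $kN$ points, where $N=N(R,1/k)$. By Lemma~\ref{thin}, the union of these sets is thin. Every other point of $\B$ has the stated property.
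\end{proof}

It follows that the points attracted by nontrivial periodic orbits, or by any compact sets without equilibria, together form a thin set. Outside a thin set, if the empirical measures of a semiorbit converge, then their limit is carried by equilibria. We now come to the main result.

\begin{theorem}\label{main}
Assume {\rm(C1)--(C3)}, and assume that every neutral equilibrium of~\eqref{eq} is simple.
\begin{itemize}
\item[(i)] For every $\varphi\in\B$ outside a thin set, $z_t(\varphi)$ converges to an equilibrium $q$ with $s(q)\le0$.
\item[(ii)] For each $R$, the points of $\B_R$ whose solutions do not converge lie in finitely many Lipschitz hypersurfaces.
\end{itemize}
In particular, if the system is dissipative, that is, $\B_R=\C$ for some $R$, then all solutions starting in an open, dense and prevalent set converge.
\end{theorem}
\begin{proof}
Take $\St=\{q\in\E:s(q)\le0\}$. The set $\St_R$ is compact, and Proposition~\ref{trap} applies at each of its points. So there is $\varepsilon>0$ such that the omega-limit set of every bounded nonconvergent solution is at distance at least $2\varepsilon$ from $\St_R$.

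For a chain of $M$ nonconvergent points in $\B_R$, the integrand in Theorem~\ref{mean}(i) is then equal to $M$ for all large $t$. Hence $M\le N$, and Lemma~\ref{thin} gives (ii). Taking the union over integers $R$, we see that the nonconvergent points of $\B$ form a thin set. Theorem~\ref{mean}(ii) now gives (i).
\end{proof}

For example, if a cooperative vector field of class $C^{1,\beta}$ on $\R^n$ has only hyperbolic equilibria, then Lebesgue almost every bounded solution converges to a sink.

Some condition on the neutral equilibria is necessary. Without one, even convergence to the \emph{set} of equilibria, which is generic for irreducible systems, can fail on an open set.

\begin{example}
Let $g\in C^3(\R)$ satisfy $g'\ge-1$ and $g(a)=a^4\sin\log|a|$ for $0<|a|\le1/4$. The system
\[
a'=-a^5,\qquad b'=-b^5,\qquad p'=a+b+g(a),\qquad y'=y-y^3+p
\]
is cooperative on $\R^4$. On the positively invariant region $b<0<a<1/4$ it has the first integral
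\[
H=p-\cos\log a-\tfrac13(a^{-3}+b^{-3}).
\]
There $a^{-4}$ and $b^{-4}$ both equal $4t$ plus a constant, so $a^{-3}+b^{-3}\to0$. Hence $p=H+\cos\log a+o(1)$, and the solution is bounded.

Consider the open subset $|H|<1/2$. Suppose that a solution in it approaches $\E$, so that $p-(y^3-y)\to0$. On each late interval on which $\cos\log a$ increases from $-1$ to $1$, the variable $y$ goes from below $-1$ to above $1$. It passes through $-1/2$ and later through $1/2$. So $p$ is close to $3/8$ and later close to $-3/8$. This is impossible, because $p$ is nondecreasing on that interval up to $o(1)$.
\end{example}

In this example zero has multiplicity at least three at the neutral equilibria. We do not know whether multiplicity two can be allowed in Theorem~\ref{main}(i).

Step~2 in the proof of Proposition~\ref{freeze} used (C2) on both sides of the values taken by the solutions. The last example shows that this cannot be avoided, even if all equilibria are hyperbolic. It is a cooperative relative of the attracting heteroclinic cycle of May and Leonard~\cite{ML}.

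\begin{example}\label{ring}
Let $\vartheta$ be smooth, odd and nondecreasing, with $\vartheta'(0)>0$ and $\vartheta=1$ on $[1/2,\infty)$. Put $\kappa=1/20$ and $\rho=1+\kappa$. With indices modulo $7$, consider
\[
a'=-2\kappa a,\qquad b'=-2\kappa b,\qquad y_i'=\vartheta(y_{i-1})(1-y_i^2)+a(1-y_i)+b(1+y_i).
\]
The rectangle $[0,1]\times[-1,0]\times[-1,1]^7$ is positively invariant, and the system is cooperative on it. The equilibria in it have $a=b=0$, and $y=0$ or $y\in\{-1,1\}^7$. All of them are hyperbolic.

Let $t_0$ be large. For $t\ge t_0$ take $a=a_0e^{-2\kappa t}$ and $b=-b_0e^{-2\kappa t}$, with $a_0,b_0\in(1,2)$, and put $y_i=\tanh\xi_i$. Then
\[
\xi_i'=\vartheta(y_{i-1})+\tfrac12a_0e^{-2(\kappa t+\xi_i)}-\tfrac12b_0e^{-2(\kappa t-\xi_i)}+O(e^{-2\kappa t}).
\]
The bound $|\xi_i|\le\kappa t+1$ is preserved, and it keeps $\xi_i'$ bounded. We say that $y_i$ switches at time $T$ if it crosses $[-1/2,1/2]$ during $[T-2,T+2]$. We use the following two facts and their mirror images.

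(a) While $y_{i-1}\le-1/2$, the quantity $\xi_i+\kappa t$ decreases at rate at least $0.9$ whenever it exceeds $2$. Note that $0.9(\rho^{5/2}-1)>2\kappa$. So if $y_{i-1}\le-1/2$ on $[\rho^{-5/2}T,T-2]$, then $\xi_i(T)=-\kappa T+O(1)$. The same holds if $y_{i-1}\le-1/2$ on $[t_0,T-2]$ and $\xi_i(t_0)\le1-\kappa t_0$.

(b) Suppose that $\xi_i(T)=-\kappa T+O(1)$ and $y_{i-1}\ge1/2$ on $[T+2,\rho^2T]$. Until $\xi_i$ reaches $1$, the quantity $\xi_i+\kappa t$ grows at least linearly, so the exponential terms have a bounded integral. Thus $\xi_i(t)=t-\rho T+O(1)$, and $y_i$ switches upwards at time $\rho T+O(1)$. It then stays above $1/2$ at least as long as $y_{i-1}$ does.

Start with $|\xi_i(t_0)+\kappa t_0|<1$ for $i=1,\dots,4$ and $|\xi_i(t_0)-\kappa t_0|<1$ for $i=5,6,7$. By induction on $k\ge1$, $y_k$ switches upwards and $y_{k+4}$ switches downwards at times $\rho^k(t_0+O(1))$, with a bound independent of $k$ and $t_0$. Indeed, consecutive switching times of one variable then have ratio close to $\rho^3$ or $\rho^4$, so (a) and (b) continue to apply. Each $y_i$ therefore crosses zero infinitely often, with speed tending to one. We have found an open set of solutions which do not approach the set of equilibria.
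\end{example}

This gives persistence a further role. The proofs use $f$ only on a neighbourhood of a compact rectangle containing the values of the solutions. Many population models are quasimonotone only for nonnegative densities. If such a model, with Neumann or Robin conditions, is uniformly persistent, then its bounded strongly positive solutions stay in compact rectangles inside the positive orthant. Theorems~\ref{mean} and~\ref{main} then apply to those solutions.

\end{document}
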